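\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{An almost sure uniform local limit theorem for a branching random walk with a random environment in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
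Gao and Liu [Stochastic Process. Appl. {\bf 126} (2016)] studied almost sure central and local limit theorems for a branching random walk whose environment depends on time only. We prove an almost sure local limit theorem on $\Z^d$, $d\ge 3$, when the environment depends on both space and time. It holds simultaneously at all sites of the diffusive window and throughout the regular growth phase. The offspring law satisfies a condition of the form $\E X(\ln^+X)^{1+d/2}<\infty$, and this exponent cannot be lowered. For directed polymers, the result says that the factorization of the point-to-point partition function, known so far in $L^p$, holds almost surely and uniformly in the endpoint in the whole weak disorder phase, the critical temperature included. The main tool is a random version of De Giorgi's iteration, which turns a bound on total mass into a bound at every site.
\end{abstract}

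\section{Introduction}

One of the oldest questions about a branching random walk is how the particles of a late generation are spread in space. The central limit theorem counts them in regions of diameter $\sqrt n$. The local limit theorem answers the finer question of how many stand at a given site. In both cases one wants an almost sure statement, which describes a single population in a single environment.

For a constant environment the question goes back to Harris (1963, \cite{Harris}). Central and local limit theorems are due to Asmussen and Kaplan (1976, \cite{AK}) and Biggins (1990, \cite{Biggins}), and exact rates to Chen (2001, \cite{Chen}). Gao and Liu (2016, \cite{GL}) obtained exact almost sure rates, under logarithmic moment conditions, when the environment changes from one generation to the next. In that model all the particles of a generation see the same environment, so that the mean population is still governed by a sum of independent random variables.

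This is no longer true if the offspring law also depends on the site, as in the model of Birkner, Geiger and Kersting (2005, \cite{BGK}) and Yoshida (2008, \cite{Yoshida}). The mean population is then the partition function of a directed polymer (see \cite{Comets}), and for $d\ge3$ there is a phase transition. In the \emph{regular growth} phase, which corresponds to \emph{weak disorder} for the polymer, the population grows like its annealed mean. Outside it, localization occurs (see \cite{HY}). Nakashima (2011, \cite{Nakashima}) proved an almost sure central limit theorem in the $L^2$ region, which is a proper part of the regular growth phase. In the whole phase, Comets and Yoshida (2006, \cite{CY}) and Heil, Nakashima and Yoshida (2011, \cite{HNY}) proved central limit theorems in probability. See also Lacoin (2024, \cite{Lacoin}), and Junk (2021, \cite{JunkStab}) for an almost sure version for Brownian polymers.

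The local limit theorem for polymers was proved in the $L^2$ region by Sinai (1995, \cite{Sinai}) and Vargas (2006, \cite{Vargas}). Junk (2023, \cite{JunkLLT}) extended it to partition functions bounded in $L^p$ for some $p>1+2/d$. Very recently Junk and Lacoin (2026, \cite{JLLLT}) reached the whole weak disorder phase; theirs is the closest work to ours. These theorems estimate the error in mean, for one endpoint at a time. They leave open whether a typical environment has exceptional times and sites at which the approximation fails.

Our first aim is to show that there are no such exceptions in the diffusive window. Throughout weak disorder, almost surely, the relative error tends to zero uniformly in the endpoint. As far as we know, this was not known even in the whole $L^2$ region.

Our second aim is to prove the same for the particles themselves. We use the logarithmic moment condition of \cite{GL} with the exponent $1+d/2$, and we show that no smaller exponent will do.

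A dyadic block of times contains of the order of $n^{1+d/2}$ relevant points, so a union bound would need strong polynomial estimates. We have no such estimates. All that we extract from weak disorder is a sequence $v(4^j)$, summable in $j$, which bounds the chance of a macroscopic fluctuation at time scale $4^j$. We therefore use a regularity argument, as one does for reversible walks in random media (see \cite{BH}). No ellipticity or reversibility is available here. We adapt instead the truncation scheme of De Giorgi \cite{DG}: the error is absorbed step by step into small multiples of a reference solution, and every random loss in the scheme keeps the factor $v(4^j)$.

Section \ref{sec2} presents the model and the results, and Section \ref{sec3} collects notation and two lemmas. Section \ref{sec4} constructs $v$ and derives concentration estimates. Section \ref{sec5} treats convergence in mean, and Section \ref{sec6} contains the iteration. The two theorems are proved in Sections \ref{sec7} and \ref{sec8}.

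\section{Description of the model and the main results}\label{sec2}

\subsection{Description of the model}

Let $d\ge3$. The environment is an i.i.d.\ family $\xi=(\xi_{n,x})_{n\ge0,\,x\in\Z^d}$. Each $\xi_{n,x}$ determines a probability law on $\{0,1,\dots\}$, whose mean is denoted by $m_{n,x}$. We start with one particle at the origin. A particle $u$ of generation $n$ located at $x$ is replaced by $N_u$ children, where $N_u$ has the law given by $\xi_{n,x}$, and each child jumps to a uniformly chosen neighbour of $x$. Given $\xi$, all these choices are independent. We write $\P_\xi$ for the quenched law and $\P$ for the annealed law. Let $\T_n$ be the set of particles of generation $n$, $Z_n(x)$ the number of them at $x$, and $\widehat N$ the number of children of the initial particle.

Let $(X_r)$ be a simple random walk, with law $\bP$, and put
\[
p_n(x)=\bP(X_n=x),\quad \LL_n=\{x: x_1+\dots+x_d\equiv n \bmod 2\},\quad \DD_n(A)=\{x\in\LL_n:|x|\le A\sqrt n\}.
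\]
Set $m=\E m_{0,0}$. The variables $\zeta_{n,x}=m_{n,x}/m$ are called the \emph{weights}. For $s\le t$ define
\[
M_{s,t}(y,x)=\bE\Big[\prod_{r=s}^{t-1}\zeta_{r,\,y+X_{r-s}}\,;\ y+X_{t-s}=x\Big],
\]
\[
M_n(x)=M_{0,n}(0,x),\qquad Y_n(x)=\sum_y M_{0,n}(y,x),\qquad \Pi_n(x)=m^nY_n(x).
\]
Thus $M_n(x)=m^{-n}\E_\xi Z_n(x)$ is the point-to-point partition function of the directed polymer. The quantity $\Pi_n(x)$ is the quenched mean number of particles at $(n,x)$ when one starts with a particle at every site. If the environment depended on time only, it would be the norming $m_0\cdots m_{n-1}$ of \cite{GL}.

\subsection{Main results}

We always assume that
\begin{equation}\label{H1}
\E m_{0,0}^2<\infty\quad\text{and}\quad \E m_{0,0}^{-\delta}<\infty\ \text{ for some }\delta>0 .
\end{equation}
By martingale convergence, the limits
\[
M_\infty=\lim_n\sum_xM_n(x),\qquad W=\lim_n m^{-n}\sum_xZ_n(x)
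\]
exist almost surely (a.s.). \emph{Weak disorder} means that $\P(M_\infty>0)>0$, and \emph{regular growth} means that $\P(W>0)>0$. The first theorem is about the quenched mean and the second is about the particles.

\begin{thm}\label{th1}
Assume \eqref{H1} and weak disorder. Then a.s., for every $A>0$,
\begin{equation}\label{eqth1}
\max_{x\in\DD_n(A)}\bigg|\frac{M_n(x)}{p_n(x)Y_n(x)}-M_\infty\bigg|\xrightarrow{n\to\infty}0 .
\end{equation}
\end{thm}

\begin{thm}\label{th2}
Assume \eqref{H1}, $m>1$, regular growth, and
\begin{equation}\label{H2}
\E\Big[\frac{\widehat N}{m_{0,0}}\big(\ln^+\widehat N\big)^{1+d/2}\Big]<\infty .
\end{equation}
Then a.s., for every $A>0$,
\begin{equation}\label{eqth2}
\max_{x\in\DD_n(A)}\bigg|\frac{Z_n(x)}{p_n(x)\Pi_n(x)}-W\bigg|\xrightarrow{n\to\infty}0 .
\end{equation}
\end{thm}

The exponent in \eqref{H2} is the best possible.

\begin{prop}\label{sharp}
There is an environment with $m_{0,0}=2$ a.s., regular growth, and $\E\widehat N(\ln^+\widehat N)^{\lambda}<\infty$ for all $0<\lambda<1+d/2$, for which \eqref{eqth2} with $A=2$ fails a.s.\ on $\{W>0\}$.
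\end{prop}

The next consequence involves no norming. The polymer measure of length $n$ is the law of $X$ reweighted by $\prod_{r<n}\zeta_{r,X_r}$. For $u\in\T_k$, let $Z_n^u(x)$ be the number of descendants of $u$ at $(n,x)$, and put $W^u=\lim_n m^{-n}\sum_xZ^u_n(x)$.

\begin{cor}\label{cor}
Let $k\ge0$ and $A>0$.
\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{th1}, a.s.\ the law of $(X_0,\dots,X_k)$ under the polymer measure conditioned on $X_n=x$ converges, uniformly in $x\in\DD_n(A)$, to the same limit as without conditioning.
\item[(b)] In the setting of Theorem \ref{th2}, a.s.\ on $\{W>0\}$, for every $u\in\T_k$ we have $Z_n^u(x)/Z_n(x)\to W^u/W$ uniformly in $x\in\DD_n(A)$.
\end{enumerate}
\end{cor}

\begin{rem}
Theorem \ref{th1} applies to the usual weights $\zeta=e^{\beta\omega}/\E e^{\beta\omega}$, where $\omega$ has all exponential moments. By Junk and Lacoin \cite{JLcrit}, weak disorder then holds exactly for $\beta\le\beta_c$. Hence the critical point is covered.
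\end{rem}

\begin{rem}
The norming has to depend on the site. Indeed $Y_n(x)$ converges in law to a positive variable of mean one, which is not constant unless the weights are. Unlike \cite{GL}, we do not obtain a rate of convergence.
\end{rem}

By Fatou's lemma $\E_\xi W\le M_\infty$, so regular growth implies weak disorder. From now on, \eqref{H1} and weak disorder are in force.

\section{Notation and preliminary results}\label{sec3}

\subsection{Notation}

The letters $c,C$ denote positive constants which may change between occurrences. We put $\sigma^2=\mathrm{Var}\,\zeta_{0,0}$ and $0/0=0$. Let $\F_n$ be generated by the $\xi_{r,x}$ with $r<n$ and by the particles of generations $\le n$ with their positions. Write $\E_n=\E(\cdot\,|\F_n)$. The weights at times $\ge n$ are independent of $\F_n$.

A \emph{measure} is a nonnegative, finitely supported function on $\Z^d$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the $\ell^1$ and $\ell^2$ norms, and $\nu M_{s,t}(x)=\sum_y\nu(y)M_{s,t}(y,x)$. All other products of functions are pointwise. Note that $M_{r,s}M_{s,t}=M_{r,t}$ and $Y_sM_{s,t}=Y_t$. We also set
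\[
M^*=\sup_n\|M_n\|,\qquad Y^{(k)}_n(x)=\sum_yM_{n-k,n}(y,x),\qquad M_s[f](y)=\bE\Big[f\prod_{r<s}\zeta_{r,X_r};X_s=y\Big],
\]
where $f$ is a function of the path $X$.

Decomposing $M_\infty$ at time $n$ gives $\E_nM_\infty=\|M_n\|\,\E M_\infty$, and shows that $\{M_\infty>0\}$ is a tail event. We recover the well-known facts that $M_\infty>0$ a.s.\ and that $\|M_n\|=\E_nM_\infty$.

We use the following classical estimates (see \cite[Chapter 2]{LL}). Uniformly in $x\in\LL_n$ with $|x|\le2n^{3/5}$,
\begin{equation}\label{lclt}
p_n(x)=2\Big(\frac d{2\pi n}\Big)^{d/2}e^{-d|x|^2/(2n)}(1+o(1)).
\end{equation}
Moreover $\max p_n\le Cn^{-d/2}$, and for $s\le n/2$ and $y\in\LL_s$,
\begin{equation}\label{rw}
\|p_{n-s}(\cdot-y)-p_n\|\le C\frac{|y|+\sqrt s}{\sqrt n},\qquad \bE\exp\Big(\frac cn\max_{r\le n}|X_r|^2\Big)\le C .
\end{equation}

A functional $\Phi$ of measures is \emph{admissible} if it is translation invariant, subadditive, positively homogeneous of degree one, and $0\le\Phi(\nu)\le\|\nu\|$. For an $\F_s$-measurable measure $\nu$ we then have
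\begin{equation}\label{sub}
\E_s\Phi(\nu M_{s,s+k})\le\|\nu\|\,\E\Phi(M_k).
\end{equation}
The main example is the overlap $\Psi(\nu)=\|\nu\|_2^2/\|\nu\|$. It is subadditive by the Cauchy--Schwarz inequality in the form
\begin{equation}\label{cs}
\frac{\|\sum_i\nu_i\|_2^2}{\sum_i\lambda_i}\le\sum_i\frac{\|\nu_i\|_2^2}{\lambda_i}.
\end{equation}
Put $J_k=\E\Psi(M_k)$. The measure $p_\tau M_{\tau,\tau+k}$ is a conditional expectation of $M_{\tau+k}$, so Jensen's inequality gives
\begin{equation}\label{jensen}
\E\Psi(p_\tau M_{s,s+k})\le J_{\tau+k}.
\end{equation}

\subsection{Two preliminary lemmas}

\begin{lem}\label{mart}
Let $(G_s)_{a\le s\le b}$ be a martingale with $G_a=0$, and let $(\lambda_s)$ be nonnegative and adapted. Suppose that $\Sigma=\sum_s\E[(G_{s+1}-G_s)^2/\lambda_s]$ is finite. Then there is $\Xi\ge0$ with $\max_sG_s^2\le\Xi\max_s\lambda_s$ and $\E\Xi\le16\Sigma$.
\end{lem}

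\begin{proof}
Put $\bar\lambda_s=\max_{r\le s}\lambda_r$ and $H_n=\sum_{s<n}(G_{s+1}-G_s)\bar\lambda_s^{-1/2}$. Summation by parts gives $|G_n|\le2\bar\lambda_b^{1/2}\max_s|H_s|$. Take $\Xi=4\max_sH_s^2$ and apply Doob's inequality.
\end{proof}

The second lemma is in the spirit of Khas'minskii's lemma.

\begin{lem}\label{self}
Let $\Phi_0\ge\Phi_1\ge\cdots$ be admissible. If $\sum_k\Phi_k(M_k)<\infty$ a.s., then $\sum_k\E\Phi_k(M_k)<\infty$.
\end{lem}

\begin{proof}
The variables $a_k=\Phi_k(M_k)/\|M_k\|$ lie in $[0,1]$ and are a.s.\ summable. Let $\varsigma$ be the first $n$ such that $\sum_{k<n}a_k>R$. For $R$ large,
\[
\E[\|M_\varsigma\|;\varsigma<\infty]=\E[M_\infty;\varsigma<\infty]\le1/2 .
\]
Put $\Sigma_n=\sum_{k<n}\E\Phi_k(M_k)$. The terms with $k<\varsigma$ contribute at most $\E[M_\infty\sum_{k<\varsigma}a_k]\le R+1$. Since $\Phi_k\le\Phi_{k-\varsigma}$, inequality \eqref{sub} at time $\varsigma$ bounds the other terms by $\Sigma_n/2$. Hence $\Sigma_n\le2(R+1)$.
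\end{proof}

\section{Summability of the overlaps and concentration}\label{sec4}

\subsection{Overlaps and moments}

The a.s.\ summability of the overlaps goes back to \cite{CH,CSY}. Moment bounds in weak disorder were obtained in \cite{JunkChar,JLtail} under stronger assumptions on the weights. We need them under \eqref{H1}.

\begin{lem}\label{mom}
We have $\sum_kJ_k<\infty$. Moreover there is $\gamma>0$ such that $\E(M^*)^{1+\gamma}<\infty$ and $\sup_n\E\|M_n\|^{-\gamma}<\infty$.
\end{lem}

\begin{proof}
If $\sigma=0$, then $M_k=p_k$ and the claim holds because $d\ge3$. Let $\sigma>0$. For a probability measure $\alpha$, put
\[
\alpha_k=\alpha M_{0,k},\quad \alpha_\infty=\lim_k\|\alpha_k\|,\quad U_k=\frac{\|\alpha_{k+1}\|}{\|\alpha_k\|},\quad I_k=\frac{\|\alpha_k\|_2^2}{\|\alpha_k\|^2},\quad \mathcal I_n=\sum_{k<n}I_k .
\]
Given $\F_k$, the variable $U_k$ is a convex combination of independent weights, with variance $\sigma^2I_k$. We claim that for $0<\gamma\le\min(1,\delta/2)$,
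\begin{equation}\label{three}
\E_kU_k^{1/2}\le e^{-cI_k},\qquad \E_kU_k^{1+\gamma}\le e^{C\gamma I_k},\qquad \E_kU_k^{-\gamma}\le e^{C\gamma I_k}.
\end{equation}
For the first bound, $1-\E_kU_k^{1/2}=\frac12\E_k(U_k^{1/2}-1)^2\ge\frac18(\E_k|U_k-1|)^2$. The inequalities of Marcinkiewicz--Zygmund and Jensen give $\E_k|U_k-1|\ge cI_k^{1/2}\E|\zeta_{0,0}-1|$. The second bound follows from $u^{1+\gamma}\le u+\gamma u(u-1)$. For the third, it suffices by Jensen's inequality to take $\gamma=\delta/2$. Taylor's formula gives
\[
\E_kU_k^{-\delta/2}\le1+CI_k+\big(\E_kU_k^{-\delta}\big)^{1/2}\,\P(U_k<1/2\,|\F_k)^{1/2}.
\]
Here $\E_kU_k^{-\delta}\le\E\zeta_{0,0}^{-\delta}$ by convexity. The last probability is at most $e^{-c/I_k}$, by Chernoff's bound and $e^{-z}\le1-z+z^2/2$ for $z\ge0$. This proves \eqref{three}.

The first bound gives $\E[\alpha_\infty^{1/2}e^{c\mathcal I_\infty}]\le1$. Taking $\alpha=\delta_0$, we get $\sum_k\Psi(M_k)\le M^*\mathcal I_\infty<\infty$ a.s. Lemma \ref{self} then yields $\sum_kJ_k<\infty$.

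For general $\alpha$, \eqref{sub} gives $\E[\alpha_\infty\mathcal I_\infty]\le\sum_kJ_k$. By convexity of $z\mapsto(2-z/\eps)_+$,
\[
\P(\mathcal I_\infty>R)\le\P(\alpha_\infty<\eps)+\eps^{-1/2}e^{-cR}\le2\P(M_\infty<2\eps)+\eps^{-1/2}e^{-cR}.
\]
So for some $R$ and all $\alpha$, the event $\{\mathcal I_\infty>R\}$ has probability at most $1/2$ under both $\P$ and $\widetilde\P=\alpha_\infty\P$. Under either law, $\alpha_k/\|\alpha_k\|$ is a homogeneous Markov chain, and $I_k\le1$. By the strong Markov property, $\{\mathcal I_\infty>n(R+1)\}$ has probability at most $2^{-n}$.

Take $\alpha=\delta_0$ again. By \eqref{three}, $\|M_n\|^{\gamma}e^{-C\gamma\mathcal I_n}$ is a $\widetilde\P$-supermartingale and $\|M_n\|^{-\gamma}e^{-C\gamma\mathcal I_n}$ is a $\P$-supermartingale. By the Cauchy--Schwarz inequality, $\E\|M_n\|^{1+\gamma/2}$ and $\E\|M_n\|^{-\gamma/2}$ are bounded for small $\gamma$. Doob's inequality ends the proof.
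\end{proof}

By time reversal, $(Y_n^{(k)}(x))_{k\le n}$ is an average of $2d$ copies of $(\|M_k\|)_{k\le n}$. Hence
\begin{equation}\label{Ymom}
\E Y_n(x)^{1+\gamma}+\E Y_n(x)^{-\gamma}\le C,\qquad \lim_{k,k'\to\infty}\sup_{n,x}\E|Y_n^{(k)}(x)-Y_n^{(k')}(x)|=0 .
\end{equation}
By the Borel--Cantelli lemma there is a constant $C$ such that, a.s.\ for large $n$,
\begin{equation}\label{Ylow}
\min_{|x|\le n}Y_n(x)\ge n^{-C}.
\end{equation}

We next show that the overlaps remain summable with a Gaussian weight. For $s\ge1$ let $X_s^*=s^{-1/2}\max_{r\le s}|X_r|$.

\begin{lem}\label{weight}
There is $\kappa>0$ such that, with $\widehat M_s=M_s[e^{\kappa(X_s^*)^2}]$, the numbers $\widehat J_s=\E\big[\|\widehat M_s\|_2^2/\|M_s\|\big]$ are summable.
\end{lem}

\begin{proof}
Let $s_l=\lfloor s2^{-l}\rfloor$. For those $l\ge1$ with $s_{l-1}\ge1$, put
\[
D_l=s_{l-1}^{-1/2}\max_{s-s_{l-1}\le r\le s-s_l}|X_r-X_{s-s_{l-1}}| .
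\]
Then $X_s^*\le\sum_l2^{-(l-1)/2}D_l$, so $(X_s^*)^2\le C_0\max_l2^{-l/2}D_l^2$ for an absolute constant $C_0$. Therefore $e^{\kappa(X_s^*)^2}\le e+\sum_lf_l$, where
\[
f_l=e^{C_0\kappa D_l^2}\,\one\{C_0\kappa D_l^2>2^{l/2}\}.
\]
For small $\kappa$, \eqref{rw} gives $\bE f_l^2\le C\exp(-2^{l/2})$. The function $f_l$ depends only on the path up to time $s-s_l$. Decompose both $M_s[f_l]$ and $\|M_s\|$ according to this piece of the path, and apply \eqref{cs}. This gives
\[
\E\big[\|M_s[f_l]\|_2^2/\|M_s\|\big]\le J_{s_l}\,\bE f_l^2 .
\]
Consequently $\widehat J_s\le CJ_s+C\sum_{l\ge1}2^l\exp(-2^{l/2})J_{s_l}$. For fixed $l$, each value of $s_l$ comes from at most $2^l$ values of $s$. So the claim follows from Lemma \ref{mom}.
\end{proof}

For $\tau\ge1$ define
\[
v(\tau)=\sum_{s\ge1}\min(s/\tau,\tau/s)^{1/2}\,\widehat J_s .
\]
Since $J_s\le\widehat J_s$, we have, for $R\ge1$ and $\tau/R\le\tau'\le R\tau$,
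\begin{equation}\label{v}
\sum_jv(4^j)<\infty,\qquad v(\tau')\le\sqrt R\,v(\tau),\qquad\sum_{\tau/R\le s\le R\tau}J_s\le\sqrt R\,v(\tau).
\end{equation}

\subsection{Concentration}

Fix $a<b$ and condition on $\F_a$. Let $F$ be a function of finitely many weights with times in $[a,b)$. For $a\le s\le b$, let $\nu_s$ be a measure depending on the weights with times in $[a,s)$. We say that $F$ is \emph{controlled} by $(\nu_s)$ if changing a single weight $\zeta_{s,y}$ by $h$ changes $F$ by at most
\begin{equation}\label{control}
|h|\,\nu_s(y)\sum_zp_1(z-y)\max_{s<r\le b}\|M_{s+1,r}(z,\cdot)\| .
\end{equation}

Here is how such functions arise. Let $f$ be a function with $|f|\le\nu$. For $r>s$, the change above adds
\[
h\,(fM_{a,s})(y)\sum_zp_1(z-y)M_{s+1,r}(z,\cdot)
\]
to $fM_{a,r}$. Suppose that during the evolution we apply pointwise $1$-Lipschitz maps which fix $0$, such as restriction to a set, positive part, or truncation. The evolved function is still bounded by $\nu M_{a,r}$ in absolute value, and its change is still bounded by the last display with $|h|,\nu$ in place of $h,f$. Hence its sum, its $\ell^1$ norm, and the maximum of this norm over an interval of time are controlled by $(\nu M_{a,s})$. When two evolutions are combined linearly, the controlling sequences add.

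\begin{lem}\label{conc}
Let $F$ be controlled by $(\nu_s)$. There is $\Xi\ge0$ with $\E_a\Xi\le C\sum_{a\le s<b}\E_a\Psi(\nu_s)$ such that, for all $\eta\in(0,1]$:
\begin{enumerate}
\item[(a)] $|F-\E_aF|\le\eta\max_s\|\nu_s\|+\Xi/\eta$;
\item[(b)] if $\nu_s=\nu M_{a,s}$, then $\max_s\|\nu_s\|\le C\|\nu\|+\Xi$ and $|F-\E_aF|\le\eta\|\nu\|+\Xi/\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{control}, $\E_{s+1}F$ is Lipschitz in $\zeta_{s,y}$ with constant $\nu_s(y)\E M^*$. By the Efron--Stein inequality, its variance given $\F_s$ is at most $C\|\nu_s\|_2^2$. Lemma \ref{mart} with $\lambda_s=\|\nu_s\|$ gives (a).

For (b), apply (a) with $\eta=1/2$ to $\max_s\|\nu_s\|$, whose conditional mean is at most $\|\nu\|\E M^*$. This gives the first inequality. Insert it in (a), replace $\eta$ by $\eta/C$, and enlarge $\Xi$ to get the second.
\end{proof}

The last estimate of this section concerns the mass of the paths that travel far.

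\begin{lem}\label{far}
\begin{enumerate}
\item[(a)] A.s., $\lim_{u\to\infty}\limsup_{s\to\infty}\sum_{|y|>u\sqrt s}M_s(y)=0$.
\item[(b)] Let $\nu$ be an $\F_a$-measurable measure, $\tau\ge1$, $t=a+\tau\le b\le a+9\tau$ and $u\ge0$. Put $\psi(z)=\sum_{y:|y-z|>u\sqrt\tau}\nu(y)M_{a,t}(y,z)$. Then there is $\Xi\ge0$ such that
\[
\max_{t\le r\le b}\|\psi M_{t,r}\|\le Ce^{-u/2}(\|\nu\|+\Xi),\qquad
\E_a\Xi\le\|\nu\|v(\tau)+\sum_{a\le s<b}\E_a\Psi(\nu M_{a,s}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider first $a=0$ and $\nu=\delta_0$. Put $h_s=\bP(|X_\tau|>u\sqrt\tau\,|\,X_0,\dots,X_s)$ and $G_s=\|M_s[h_s]\|$. By \eqref{rw}, $h_0\le Ce^{-u}$ and, for $1\le s\le9\tau$,
\[
|h_s-h_0|\le C\min\big\{(s/\tau)^{1/2}(1+X_s^*),\,e^{-u+3X_s^*}\big\}\le C(s/\tau)^{1/4}e^{-u/2}e^{\kappa(X_s^*)^2}.
\]
The martingale $G_s-h_0\|M_s\|$ starts from $0$ and has increments $\sum_y(\zeta_{s,y}-1)M_s[h_s-h_0](y)$. The one with $s=0$ vanishes. The others have conditional variance at most $C(s/\tau)^{1/2}e^{-u}\|\widehat M_s\|_2^2$. Lemma \ref{mart} with $\lambda_s=\|M_s\|$ gives
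\begin{equation}\label{raw}
\max_{s\le b}G_s\le Ce^{-u/2}\Big(\max_{s\le b}\|M_s\|+\Xi\Big),\qquad\E\Xi\le v(\tau).
\end{equation}

For $s\le\tau$, symmetry of the walk gives $h_s\ge1/2$ on $\{|X_s|>u\sqrt\tau\}$. Thus $\sum_{|y|>u\sqrt\tau}M_s(y)\le2G_s$. Along $\tau=4^j$ the variables $\Xi$ tend to $0$ a.s., by \eqref{v}. This proves (a).

For $s\ge\tau$ we have $G_s=\|\psi M_{\tau,s}\|$. To prove (b), apply \eqref{raw} from each starting point $(a,y)$ and sum with the coefficients $\nu(y)$. The resulting term $F=\sum_y\nu(y)\max_{s\le b}\|M_{a,s}(y,\cdot)\|$ is controlled by $(\nu M_{a,s})$, and $\E_aF\le C\|\nu\|$. It remains to apply Lemma \ref{conc}(b) to $F$ with $\eta=1$.
\end{proof}

\section{The local limit theorem in mean}\label{sec5}

The following is an averaged $L^1$ form of the theorem of Junk and Lacoin \cite{JLLLT}. We prove it under \eqref{H1} to keep the paper self-contained.

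\begin{prop}\label{mean}
With $r=\lfloor n/2\rfloor$, we have $e_n:=\E\big\|M_n-\|M_r\|\,p_nY_n^{(r)}\big\|\to0$.
\end{prop}

The proof rests on two lemmas. The second one is close to the arguments of \cite{CY,Lacoin}.

\begin{lem}\label{ui}
For all $n$ and all $L\ge2$, $\E\|(M_n-Lp_n)_+\|\le C/\ln L$.
\end{lem}

\begin{lem}\label{bdd}
We have $e_n':=\sup_{|f|\le1}\sup_x\E\big|fM_{0,n}(x)-(f*p_n)(x)Y_n(x)\big|\to0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{ui}]
Consider the admissible functionals
\[
\Psi_b(\nu)=\sum_x\Psi\big(\nu\,p_b(x-\cdot)\big)=\sum_{x,y}\frac{\nu(y)^2p_b(x-y)^2}{(\nu*p_b)(x)} .
\]
They are nonincreasing in $b$, because $p_{b+1}$ is an average of translates of $p_b$. Fix an integer $q\ge3d/(2\kappa)$. We first show that $\sum_k\Psi_{qk}(M_k)<\infty$ a.s.

Put $b=qk$. Each term in the double sum for $\Psi_b(M_k)$ is at most $M_k(y)p_b(x-y)$. So by \eqref{rw}, the terms with $\max(|x|,|y|)>k^{3/5}$ have an expectation summable in $k$. By Lemma \ref{far}(a), there are a.s.\ $u,c_0>0$ such that $M_k$ gives mass at least $c_0$ to $\{|y'|\le u\sqrt k\}$ for large $k$. Keep only these $y'$ in the denominator. Using \eqref{lclt} and
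\[
|x-y'|^2\le\tfrac32|x-y|^2+6|y|^2+6|y'|^2,
\]
we bound the remaining terms by a random constant times
\[
\sum_{x,y}M_k(y)^2\,b^{-d/2}e^{-d|x-y|^2/(4b)}e^{3d|y|^2/b}\le C\|\widehat M_k\|_2^2 .
\]
This is a.s.\ summable by Lemma \ref{weight}. Lemma \ref{self} now gives $\sum_k\E\Psi_{qk}(M_k)<\infty$.

For fixed $n$ and $x$, the martingale $H_k=(M_k*p_{n-k})(x)$ goes from $p_n(x)$ to $M_n(x)$. Since $\ln z\le z-1$,
\[
\E_k[H_{k+1}\ln(H_{k+1}/H_k)]\le\sigma^2\Psi\big(M_k\,p_{n-k}(x-\cdot)\big).
\]
Summing over $k$ and $x$, we obtain
\[
\sum_x\E\Big[M_n(x)\ln\frac{M_n(x)}{p_n(x)}\Big]\le\sigma^2\sum_{k<n}\E\Psi_{n-k}(M_k).
\]
By \eqref{sub}, the $k$-th term is at most $\E\Psi_{ql}(M_l)$ with $l=\min(k,\lfloor(n-k)/q\rfloor)$. Each $l$ occurs at most $q+1$ times, so the sum is bounded in $n$. The lemma follows, as $z\ln z\ge-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bdd}]
Reverse time and condition on the first step. The variable in question becomes an average of $2d$ variables, each distributed as
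\[
F=\sum_yM_n[g(X_{n-1})](y),\qquad g=f(z+\cdot)-(f*p_n)(x),
\]
for a neighbour $z$ of $x$. Let $k=\lfloor n^{1/4}\rfloor$. By \eqref{rw}, $|\E_kF|\le Ckn^{-1/2}\|M_k\|$. Also $F$ is controlled by $(2M_s)_{s\ge k}$. Lemma \ref{conc} gives $\E|F-\E_kF|\le2\eta+C\eta^{-1}\sum_{s\ge k}J_s$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
Let $0<\eps<1/2$ and $s=\lfloor\eps n\rfloor$. Split $M_s$ into $M_s\wedge Lp_s$ and $(M_s-Lp_s)_+$. Apply Lemma \ref{bdd} to the first part, conditionally on $\F_s$, and Lemma \ref{ui} to the second. This gives
\[
\E\big\|M_n-(M_s*p_{n-s})Y_n^{(n-s)}\big\|\le\frac C{\ln L}+\sum_x\min\big\{CLs^{-d/2}e'_{n-s},\,2p_n(x)\big\},
\]
and the last sum tends to $0$. By \eqref{rw} and independence, replacing $M_s*p_{n-s}$ by $\|M_s\|p_n$ costs at most $C\sqrt\eps$. By \eqref{Ymom} and independence, replacing $Y_n^{(n-s)}$ by $Y_n^{(r)}$, and then $\|M_s\|$ by $\|M_r\|$, costs $o(1)$. Since $L$ and $\eps$ are arbitrary, the proposition follows.
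\end{proof}

As a consequence, a given mass is almost entirely absorbed by a large enough mass started nearby.

\begin{lem}\label{absorb}
For every $\eps>0$ there are $L\ge1$ and $n_0$ with the following property. If $n\ge n_0$ and $\alpha,\beta$ are probability measures on the points of $\LL_0$ in a cube of side at most $\sqrt n$, then
\[
\E\big\|\big((\alpha-L\beta)M_{0,n}\big)_+\big\|\le\eps .
\]
\end{lem}

\begin{proof}
By convexity we may assume that $\alpha=\delta_y$ and $\beta=\delta_z$. Put $H_y=\|M_{0,\lfloor n/2\rfloor}(y,\cdot)\|$. By Proposition \ref{mean}, the expectation is at most
\[
(1+L)e_n+\sum_x\E\big(H_yp_n(x-y)-LH_zp_n(x-z)\big)_+ .
\]
For large $n$ and $|x-y|\le u\sqrt n$, \eqref{lclt} gives $p_n(x-y)\le C_up_n(x-z)$. So the sum is at most $u^{-2}+\E(H_y-LH_z/C_u)_+$. By Lemma \ref{mom}, the last term tends to $0$ as $L\to\infty$, uniformly in $n,y,z$. Choose $u$, then $L$, then $n_0$.
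\end{proof}

\section{From total mass to pointwise bounds}\label{sec6}

In this section and the next, $A>0$ is fixed, constants may depend on $A$, and $j$ is large. We put
\[
T=4^j,\qquad K=\lfloor3j/4\rfloor,\qquad\tau_k=4^{-k}T\quad(0\le k\le K),\qquad B=\{x:|x|\le(A+1)\sqrt T\}.
\]
Functions at time $r$, in particular $Y_r$, are restricted to $\LL_r$. A \emph{$k$-cube} is a set
\[
Q=\LL_0\cap\big(x_Q+[0,\sqrt{\tau_k})^d\big),\qquad x_Q\in\sqrt{\tau_k}\,\Z^d .
\]
It has $\tau_k^{d/2}/2$ points, and by \eqref{lclt},
\begin{equation}\label{cube}
\tau_k^{-d/2}\one_Q\le Cp_{\tau_k}(\cdot-x_Q).
\end{equation}
We shall often use the fact that variables $\Xi\ge0$, indexed by $j$, tend to $0$ a.s.\ if $\E\Xi=O(v(T))$.

\subsection{The reference solution}

We first reduce $Y$, which has infinite mass, to solutions of finite mass. For a $0$-cube $Q$ let $\alpha^Q_r=p_T(\cdot-x_Q)M_{0,r}$ and $D_Q=\mathrm{dist}(Q,B)/\sqrt T$. By \eqref{jensen} and Lemma \ref{conc},
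\begin{equation}\label{alpha}
\sum_{r\le4T}\E\Psi(\alpha^Q_r)\le Cv(T),\qquad\max_{r\le4T}\|\alpha^Q_r\|\le C+\Xi_Q\quad\text{with }\E\Xi_Q\le Cv(T).
\end{equation}
Given $D\ge1$, write $Y_r=Y_r'+Y_r''$, where
\begin{equation}\label{Yprime}
Y'_r=\sum_{Q:\,D_Q\le D}\one_QM_{0,r}\le CT^{d/2}\sum_{Q:\,D_Q\le D}\alpha^Q_r .
\end{equation}
Let $T/2\le t\le4T$. A path which starts in $Q$ and is in $B$ at time $t$ has travelled more than $D_Q\sqrt t/3$, if $D_Q>0$. Apply Lemma \ref{far}(b) to $\alpha^Q_0$, with $a=0$ and $b=4T$, and sum over the cubes with $D_Q>D$. We obtain, with $C$ independent of $D$ and $t$,
\begin{equation}\label{Ysecond}
T^{-d/2}\max_{t\le r\le4T}\|(\one_BY_t'')M_{t,r}\|\le Ce^{-D/7}(1+\Xi),\qquad\E\Xi\le v(T).
\end{equation}

We also need lower bounds on $Y$ at all scales. Let $\Lambda\ge2$. A $k$-cube $Q$ is \emph{thick} at an even time $t$ if
\[
\phi(t,Q):=\tau_k^{-d/2}\sum_{x\in Q}\big(Y_t(x)\wedge1\big)\ge\Lambda^{-k}.
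\]
Let $\Omega_j$ be the event that the following two properties hold.
\begin{enumerate}
\item[(i)] For $1\le k\le K$, every $k$-cube meeting $B$ is thick at every multiple of $\tau_k$ in $[T/2,4T]$.
\item[(ii)] $Y_n(x)\ge\Lambda^{-K}T^{d/2}$ for all $T\le n<4T$ and $x\in B\cap\LL_n$.
\end{enumerate}

\begin{lem}\label{thick}
If $\Lambda$ is large enough, then a.s.\ $\Omega_j$ occurs for all large $j$.
\end{lem}

\begin{proof}
Property (ii) follows from \eqref{Ylow}. For (i), fix $k,t,Q$ and write $\phi=\phi(t,Q)$. The constants below do not depend on $\Lambda$. Jensen's inequality and \eqref{Ymom} give $\E\phi^{-\gamma}\le C$, so
\begin{equation}\label{thin1}
\P(\phi<\Lambda^{-k})\le C\Lambda^{-\gamma k}.
\end{equation}
This bound is not summable in $j$, and we need a second one.

Cut $Q$ into halves by a hyperplane orthogonal to the first axis and containing no lattice point. Let $Y_t^\pm(x)$ be the contribution to $Y_t(x)$ of the paths which stay on the side $\pm$ of the hyperplane and start within distance $C_02^k\sqrt T$ of $x_Q$. Define $\phi^\pm$ from $Y_t^\pm$ as $\phi$ is defined from $Y_t$. Then $\phi\ge\max(\phi^+,\phi^-)$, and $\phi^+,\phi^-$ are independent.

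Let $x\in Q$ lie on the side $\pm$, at distance at least $\sqrt{\tau_k}/4$ from the hyperplane. By the reflection principle, a walk from $x$ stays on that side for $t$ steps with probability at least $c2^{-k}$. For a large constant $C_0$, Chebyshev's inequality then gives $\E Y_t^\pm(x)\ge c2^{-k}$. By \eqref{Ymom}, for every $\lambda\ge1$,
\[
\E Y_t^\pm(x)\le\lambda\,\E(Y_t^\pm(x)\wedge1)+C\lambda^{-\gamma}.
\]
Taking $\lambda$ to be a large multiple of $2^{k/\gamma}$, we find that $\E\phi^\pm\ge C^{-k}$.

Put $T'=4^kT$. By \eqref{lclt}, $\phi^\pm$ is controlled by $\big(C^kp_{T'}(\cdot-x_Q)M_{0,r}\big)_{r\le t}$. By \eqref{jensen} and \eqref{v}, the expected overlaps of this sequence sum to at most $C^kv(T)$. Apply Lemma \ref{conc}(b) with $\eta=c^k$, for a small enough $c$. Markov's inequality gives $\P(\phi^\pm<\frac12\E\phi^\pm)\le C^kv(T)$. By independence, for large $\Lambda$,
\begin{equation}\label{thin2}
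\P(\phi<\Lambda^{-k})\le C^{2k}v(T)^2 .
\end{equation}
The geometric mean of \eqref{thin1} and \eqref{thin2} is at most $C^k\Lambda^{-\gamma k/2}v(T)$. There are at most $C^k$ pairs $(t,Q)$ at level $k$. So for large $\Lambda$, property (i) fails with probability at most $v(T)$, which is summable in $j$.
\end{proof}

From now on $\Lambda$ is fixed as in Lemma \ref{thick}.

\subsection{The iteration}

For $T\le n<4T$ and $2\le k\le K$, put
\[
t_k=t_k(n)=\tau_k\big(\lfloor n/\tau_k\rfloor-2\big).
\]
These times are even and lie in $(T/2,4T)$, and $\frac32\tau_k\le t_{k+1}-t_k\le\frac94\tau_k$. The intervals $[t_k,t_k+3\tau_k]$ decrease with $k$, contain $n$, and are contained in $[0,4T]$. The time $t_k$ takes $3\cdot4^k$ values and determines $t_2,\dots,t_{k-1}$.

Let $M^B_{t_k,n}$ be the kernel $M_{t_k,n}$ restricted to the paths which are in $B$ at the times $t_{k+1},\dots,t_K$. For a measure $\chi$ at level $k$, that is, at time $t_k$, put
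\[
V(\chi)=\max_{t_k\le r\le t_k+3\tau_k}\|\chi M_{t_k,r}\| .
\]

\begin{prop}\label{DG}
There is a constant $C_1$ with the following property, for all large $j$. Let $2\le k\le K$, let $t$ be a value of $t_k$, and let $\chi$ be an $\F_t$-measurable measure on $B\cap\LL_0$. Then there is $\Xi(\chi)\ge0$ with $\E\Xi(\chi)\le v(T)\E\|\chi\|$ such that, on $\Omega_j$,
\[
T^{d/2}\,\frac{\chi M^B_{t,n}(x)}{Y_n(x)}\le C_1^k\big(V(\chi)+\Xi(\chi)\big)
\]
for all $n$ with $t_k(n)=t$ and all $x\in B\cap\LL_n$.
\end{prop}

\begin{proof}
Put $\Theta=2^d\Lambda$, so that $\Lambda^i\tau_i^{-d/2}=\Theta^iT^{-d/2}$, and put $\eps=1/(16\Theta\Lambda^2)$. Take $L$ from Lemma \ref{absorb}, with $\eps/\E M^*$ in place of $\eps$.

\medskip\noindent{\bf Step 1.} We define the scheme. For an $i$-cube $Q$, let $\beta_Q$ be the probability measure on $Q$ proportional to $Y_{t_i}\wedge1$ if $Q$ is thick at time $t_i$, and the uniform one otherwise. Then
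\begin{equation}\label{beta}
\beta_Q\le\Lambda^i\tau_i^{-d/2}\one_Q\ \text{ always},\qquad \beta_Q\le\Theta^iT^{-d/2}Y_{t_i}\ \text{ if $Q$ is thick}.
\end{equation}
Starting from $\chi_k=\chi$, define for $k\le i<K$
\[
\omega_i=L\sum_{Q}\|\one_Q\chi_i\|\,\beta_Q,\qquad\chi_{i+1}=\one_B\big((\chi_i-\omega_i)M_{t_i,t_{i+1}}\big)_+ ,
\]
where the sum is over $i$-cubes. The measure $\chi_i$ is $\F_{t_i}$-measurable and depends on $n$ only through $t_i$. Write $V_i=V(\chi_i)$.

We have $\one_B(\chi_iM_{t_i,t_{i+1}})\le\chi_{i+1}+\omega_iM_{t_i,t_{i+1}}$. By induction,
\[
\chi M^B_{t,n}\le\chi_KM_{t_K,n}+\sum_{i=k}^{K-1}\omega_iM_{t_i,n}.
\]
On $\Omega_j$, \eqref{beta} gives $\omega_i\le L\Theta^iT^{-d/2}V_iY_{t_i}$, and $Y_{t_i}M_{t_i,n}=Y_n$. By property (ii), $\chi_KM_{t_K,n}(x)\le V_K\le\Theta^KT^{-d/2}V_KY_n(x)$. Hence, on $\Omega_j$,
\begin{equation}\label{Sigma}
T^{d/2}\frac{\chi M^B_{t,n}(x)}{Y_n(x)}\le L\Sigma,\qquad\text{where }\ \Sigma=\sum_{i=k}^K\Theta^iV_i .
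\end{equation}

\medskip\noindent{\bf Step 2.} We derive a recursion for $V_i$. Since $\chi_{i+1}\le\chi_iM_{t_i,t_{i+1}}$, we have $V_{i+1}\le V_i$. Lemma \ref{absorb}, applied in each cube, gives
\begin{equation}\label{contr}
\E_{t_i}V_{i+1}\le\E M^*\;\E_{t_i}\|\chi_{i+1}\|\le\eps\|\chi_i\|,\qquad\text{and so}\qquad\E\|\chi_i\|\le\eps^{i-k}\E\|\chi\| .
\end{equation}
Let $k<i<K$. By \eqref{cube} and \eqref{beta},
\[
|\chi_i-\omega_i|\le\bar\chi_i:=\chi_{i-1}M_{t_{i-1},t_i}+C\Lambda^i\sum_Q\|\one_Q\chi_i\|\,p_{\tau_i}(\cdot-x_Q).
\]
So $V_{i+1}$ is controlled by $(\bar\chi_iM_{t_i,r})$ on $[t_i,t_i+3\tau_i]$, and $\|\bar\chi_i\|\le C\Lambda^iV_{i-1}$.

The point of this choice is that both parts of $\bar\chi_i$ have already diffused for a time of order $\tau_i$. Apply \eqref{sub} at time $t_{i-1}$ to the first part and \eqref{jensen} to the second. With \eqref{v}, this gives
\[
\sum_{r=t_i}^{t_i+3\tau_i}\E\Psi(\bar\chi_iM_{t_i,r})\le C\Lambda^iv(\tau_i)\,\E\|\chi_{i-1}\|\le C(2\Lambda)^i\eps^{i-k}v(T)\,\E\|\chi\| .
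\]
Now use \eqref{contr} and Lemma \ref{conc}(b) with $\eta=\eps^2/(C\Lambda^i)$. We get
\begin{equation}\label{rec}
V_{i+1}\le\eps V_i+\eps^2V_{i-1}+\Xi_i,\qquad\E\Xi_i\le C(2\Lambda^2)^i\eps^{i-k}v(T)\,\E\|\chi\| ,
\end{equation}
where $\Xi_i$ depends on $n$ only through $t_{i+1}$.

\medskip\noindent{\bf Step 3.} Multiply \eqref{rec} by $\Theta^{i+1}$ and sum over $i$. Since $\eps\Theta+\eps^2\Theta^2\le1/2$ and $V_{k+1}\le V_k$, we obtain
\[
\Sigma\le4\Theta^{k+1}V(\chi)+2\sum_{k<i<K}\Theta^{i+1}\Xi_i .
\]
Replace each $\Xi_i$ by its sum over all possible values of $t_{i+1}$. The last term then no longer depends on $n$, and its expectation is at most
\[
C\eps^{-k}\sum_i(8\Theta\Lambda^2\eps)^i\,v(T)\,\E\|\chi\|\le C\eps^{-k}v(T)\,\E\|\chi\| .
\]
Together with \eqref{Sigma}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec7}

We prove two propositions. The first gives a.s.\ convergence in $\ell^1$ along geometric sequences of times. The second turns this into uniform convergence at all times. Both are stated in the generality needed in Section \ref{sec8}. Limits are taken as $j\to\infty$, and $\theta$ denotes a dyadic rational in $(1/2,4)$.

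\begin{prop}\label{TV}
Fix $k\ge0$, $y\in\LL_k$ and $\theta$. Put $\mu_r=M_{k,r}(y,\cdot)$, $\mu_\infty=\lim_r\|\mu_r\|$ and $t=\theta T$. Then $\|\one_B(\mu_t-\mu_\infty p_tY_t)\|\to0$ a.s.
\end{prop}

\begin{prop}\label{upgrade}
For each $j$, let $\nu$ be an $\F_{T/4}$-measurable measure on $\LL_0$ with $\E\|\nu\|\le1$, and put $\nu_r=\nu M_{T/4,r}$. Suppose that for some finite random variable $w$, a.s.,
\begin{equation}\label{hyp}
\max_{T/4\le r\le4T}\big|\|\nu_r\|-w\big|\to0\quad\text{and}\quad\|\one_B(\nu_{\theta T}-w\,p_{\theta T}Y_{\theta T})\|\to0\ \text{ for every }\theta .
\end{equation}
Then a.s.
\[
\max_{T\le n<4T}\ \max_{x\in\LL_n,\,|x|\le A\sqrt T}\bigg|\frac{\nu_n(x)}{p_n(x)Y_n(x)}-w\bigg|\to0 .
\]
\end{prop}

Theorem \ref{th1} follows by taking $\nu=M_{T/4}$ and $w=M_\infty$, since $A$ is arbitrary. We note for later use that \eqref{alpha}--\eqref{Ysecond} imply
\begin{equation}\label{Ybdd}
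\limsup_j\|\one_Bp_{\theta T}Y_{\theta T}\|\le C\quad\text{a.s.}
\end{equation}

\subsection{Proof of Proposition \ref{TV}}

Fix integers $q,D\ge1$ and put $s=4^{-q}T$. Then
\[
\big\|\one_B(\mu_t-\|\mu_s\|p_tY_t)\big\|\le F_1+\|\mu_s\|\big(F_2+\|\one_Bp_tY_t''\|\big),
\]
where
\[
F_1=\|fM_{s,t}\|,\qquad f=\mu_s-\|\mu_s\|p_s,\qquad F_2=\|\one_B(p_sM_{s,t}-p_tY_t')\| .
\]

The variable $F_1$ is controlled by the evolution of $\mu_s+\|\mu_s\|p_s$ on $[s,t]$. By \eqref{jensen} and \eqref{v}, its expected overlaps sum to $O(v(T))$. Lemma \ref{conc}(b), with $\eta$ arbitrarily small, shows that $F_1-\E_sF_1\to0$ a.s. Let $r=\lfloor(t-s)/2\rfloor$. Proposition \ref{mean}, applied from each starting point $(s,z)$, and \eqref{rw} give
\[
\E_sF_1\le\E_s\Big|\sum_xfM_{s,s+r}(x)\Big|+\sum_z|f(z)|\Big(e_{t-s}+C\min\big\{1,|z|/\sqrt T\big\}\Big).
\]
The sum over $x$ has conditional mean zero and is controlled in the same way as $F_1$. So the first term is at most $2\eta\|\mu_s\|+\E_s\Xi/\eta$ with $\E\Xi=O(v(T))$, and it tends to $0$ a.s. By Lemma \ref{far}(a), the upper limit of the second term tends to $0$ a.s.\ as $q\to\infty$.

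The variable $F_2$ is controlled on $[0,t]$ by
\[
\one_{\{r\ge s\}}\,p_sM_{s,r}+C\sum_{Q:\,D_Q\le D}\alpha^Q_r .
\]
By \eqref{jensen} and \eqref{alpha}, the expected overlaps of this sequence sum to $O(v(T))$. By Lemma \ref{conc}(b), applied to each part, its maximal mass is a.s.\ bounded in $j$. Lemma \ref{conc}(a) therefore gives $F_2-\E F_2\to0$ a.s. By Lemma \ref{bdd}, \eqref{Ymom} and \eqref{Ysecond},
\[
\E F_2\le C(T/s)^{d/2}e'_{t-s}+\E\|p_t(Y_t^{(t-s)}-Y_t)\|+\E\|\one_Bp_tY_t''\|\le o(1)+Ce^{-D/7}.
\]

Finally, $\limsup_j\|\one_Bp_tY''_t\|\le Ce^{-D/7}$ a.s.\ by \eqref{Ysecond}. Let $q,D\to\infty$, and use \eqref{Ybdd} to replace $\|\mu_s\|$ by $\mu_\infty$. \qed

\subsection{A key decomposition}

We turn to Proposition \ref{upgrade}. Fix integers $\ell\ge1$ and $k_0\ge4$, and put $w_j=\|\nu\|\wedge\ell$. It suffices to argue on $\{w<\ell\}$, where $w_j\to w$. Let $n$ and $x$ be as in the proposition, and write $t=t_{k_0}(n)$ and $t_{K+1}=n$. Then
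\begin{equation}\label{start}
\nu_n(x)-w_jp_n(x)Y_n(x)=\sum_y\big[\nu_t(y)-w_jp_n(x)Y_t(y)\big]M_{t,n}(y,x).
\end{equation}

Put $\rho_k=2^{-k/2}\sqrt T$. A path is \emph{fast at level $k$} if its positions at times $t_k$ and $t_{k+1}$ are more than $\rho_k$ apart. No path is fast at level $K$, because $n-t_K\le12T^{1/4}$ and $\rho_K\ge T^{5/16}$. Also $\sum_{k\ge k_0}\rho_k\le4\rho_{k_0}\le\sqrt T$. There are thus two kinds of paths in \eqref{start}.
\begin{itemize}
\item A path which is fast at no level $k\ge k_0$ starts within distance $4\rho_{k_0}$ of $x$, and is in $B$ at the times $t_{k_0},\dots,t_K$.
\item A path whose last fast level is $k$ is in $B$ at the times $t_{k+1},\dots,t_K$.
\end{itemize}
With $\bar\nu_r=\nu_r+T^{-d/2}Y_r$, define
\[
\chi=\one_B|\nu_t-w_jp_tY_t|,\qquad\psi_k(z)=\one_B(z)\sum_{y:\,|y-z|>\rho_k}\bar\nu_{t_k}(y)M_{t_k,t_{k+1}}(y,z).
\]
These are measures at levels $k_0$ and $k+1$ respectively. The bracket in \eqref{start} is at most $C\ell\,\bar\nu_t(y)$ in absolute value, and $\bar\nu_tM_{t,t_k}=\bar\nu_{t_k}$. Hence
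\begin{equation}\label{key}
T^{d/2}\Big|\frac{\nu_n(x)}{Y_n(x)}-w_jp_n(x)\Big|\le\mathbb A_j+C\ell\,\mathbb B_j+\ell\,\mathbb C_j,
\end{equation}
where, with maxima over all $n$ and $x$ as in the proposition,
\begin{align*}
\mathbb A_j&=T^{d/2}\max_{n,x}\frac{\chi M^B_{t,n}(x)}{Y_n(x)},\\
\mathbb B_j&=T^{d/2}\max_{n,x}\sum_{k=k_0}^{K-1}\frac{\psi_kM^B_{t_{k+1},n}(x)}{Y_n(x)},\\
\mathbb C_j&=T^{d/2}\max_{n,x}\ \max_{y\in\LL_0,\,|y-x|\le4\rho_{k_0}}|p_t(y)-p_n(x)| .
\end{align*}

\subsection{Proof of Proposition \ref{upgrade}}

By \eqref{lclt}, $\limsup_j\mathbb C_j\le C2^{-k_0/2}$ and $p_n(x)\ge cT^{-d/2}$. So the proposition follows from \eqref{key} and the next two lemmas.

\begin{lem}\label{lemA}
For every $k_0$, $\mathbb A_j\to0$ a.s.\ on $\{w<\ell\}$.
\end{lem}

\begin{lem}\label{lemB}
We have $\lim_{k_0\to\infty}\limsup_j\mathbb B_j=0$ a.s.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemA}]
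The ratio $\theta=t/T$ takes finitely many values, which do not depend on $j$, and $\E\|\chi\|\le1+\ell$. By Lemma \ref{thick} and Proposition \ref{DG}, it suffices to prove that $V(\chi)\to0$ for each $\theta$. By \eqref{hyp} and \eqref{Ybdd}, we already know that $\|\chi\|\to0$.

Fix $D$ and put $\chi'=\one_B|\nu_t-w_jp_tY_t'|$. Then $|\chi-\chi'|\le\ell\,\one_Bp_tY_t''$. By \eqref{Ysecond}, both $\|\chi'\|$ and $V(\chi)-V(\chi')$ have upper limit at most $C\ell e^{-D/7}$. By \eqref{Yprime},
\[
\chi'\le\nu_t+C\ell\sum_{Q:\,D_Q\le D}\alpha^Q_t .
\]
The right side has a.s.\ bounded mass. By \eqref{sub} at time $T/4$ and \eqref{alpha}, the expected overlaps of its evolution on $[t,4T]$ sum to $O(v(T))$. Lemma \ref{conc}(b) gives $V(\chi')-\E_tV(\chi')\to0$ a.s. Since $\E_tV(\chi')\le C\|\chi'\|$, we get $\limsup_jV(\chi)\le C\ell e^{-D/7}$. Let $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
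Fix $k$ and a value of $t_{k+1}$. The constants below depend on neither. We have $\rho_k\ge\frac23\,2^{k/2}(t_{k+1}-t_k)^{1/2}$, so \eqref{rw} gives $\E\|\psi_k\|\le C\exp(-c2^{k/2})$. We claim that
\begin{equation}\label{source}
V(\psi_k)\le C\exp(-c2^{k/2})\big(1+\|\nu_{t_k}\|+\Xi\big),\qquad\E\Xi\le v(T).
\end{equation}
To see this, split $Y=Y'+Y''$ with $D=2^{k/2}$. The contribution of $Y''$ is bounded by \eqref{Ysecond} at time $t_{k+1}$. For the rest, use \eqref{Yprime}. Apply Lemma \ref{far}(b), with $a=t_k$ and $b=t_k+3\tau_k$, to $\nu_{t_k}$ and to each of the at most $C^k$ measures $\alpha^Q_{t_k}$. By \eqref{sub}, \eqref{v} and \eqref{alpha}, each error variable has mean at most $C2^kv(T)$. The masses $\|\alpha^Q_{t_k}\|$ are bounded in \eqref{alpha}. The factors $C^k$ are absorbed by decreasing $c$, and \eqref{source} follows.

Apply Proposition \ref{DG} to $\psi_k$. Then sum over $k$ and over the $3\cdot4^{k+1}$ values of $t_{k+1}$. On $\Omega_j$ we obtain
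\[
\mathbb B_j\le C\Big(1+\max_{T/4\le r\le4T}\|\nu_r\|\Big)\sum_{k\ge k_0}(4C_1)^k\exp(-c2^{k/2})+\Xi',\qquad\E\Xi'\le Cv(T).
\]
The series converges and $\Xi'\to0$ a.s. By \eqref{hyp}, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec8}

\subsection{Comparison with the quenched mean}

Put $W_n(x)=m^{-n}Z_n(x)$ and $\Delta_{t}=W_t-W_{t-1}M_{t-1,t}$. Then $\Delta_t$ is $\F_t$-measurable, and for $k\le n$,
\begin{equation}\label{duhamel}
W_n=W_kM_{k,n}+\sum_{k<t\le n}\Delta_tM_{t,n}.
\end{equation}
We bound $\Delta_t$ by truncating the family sizes, as in \cite{AK,GL}.

\begin{lem}\label{noise}
We have $\sum_t\E\|\Delta_t\|<\infty$ and, a.s., $\sum_tt^{d/2}\max_x|\Delta_t(x)|/Y_t(x)<\infty$.
\end{lem}

\begin{proof}
Let $N_u(x)$ be the number of children of $u$ at $x$. Given $\xi$ and $\F_t$, the variables $N_u(x)$, $u\in\T_t$, are independent, and $m^{t+1}\Delta_{t+1}(x)$ is their centred sum. Write $\Delta_{t+1}=\Delta'_{t+1}+\Delta''_{t+1}$, where the two terms are the corresponding centred sums for $N_u(x)\one\{N_u\le m^{t/2}\}$ and $N_u(x)\one\{N_u>m^{t/2}\}$.

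For the first term,
\[
\E\Delta'_{t+1}(x)^2\le m^{-2t-2}m^{t/2}\,\E\sum_{u\in\T_t}N_u\le m^{-t/2}.
\]
Hence $\E\|\Delta'_{t+1}\|\le C(t+1)^dm^{-t/4}$. With \eqref{Ylow}, this gives both claims for $\Delta'$.

For the second term, put $\zeta''_{t,y}=m^{-1}\E_\xi[N;N>m^{t/2}]$, where $N$ has the law given by $\xi_{t,y}$. Then
\[
\E_\xi|\Delta''_{t+1}(x)|\le2\sum_yM_t(y)\zeta''_{t,y}\,p_1(x-y).
\]
So $\sum_t\E\|\Delta_t''\|\le C\,\E\widehat N(1+\ln^+\widehat N)$. This is finite by \eqref{H1} and \eqref{H2}, because the Cauchy--Schwarz inequality gives
\[
\big(\E\widehat N\ln^+\widehat N\big)^2\le\E m_{0,0}^2\ \E\Big[\frac{\widehat N}{m_{0,0}}(\ln^+\widehat N)^2\Big].
\]
Next, $Y_{t+1}(x)\ge Y_t(y)\zeta_{t,y}\,p_1(x-y)$ for every $y$. Therefore
\[
\E\sum_x\frac{|\Delta''_{t+1}(x)|}{Y_{t+1}(x)}\le4d\,\E\frac{\zeta''_{t,0}}{\zeta_{t,0}}\sum_y\E\frac{M_t(y)}{Y_t(y)}=4d\,\E\Big[\frac{\widehat N}{m_{0,0}};\widehat N>m^{t/2}\Big].
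\]
Here the sum over $y$ equals $\sum_y\E[M_{0,t}(-y,0)/Y_t(0)]=1$, by translation invariance. By \eqref{H2}, the right side multiplied by $t^{d/2}$ is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $R_k=\sum_{t>k}\sup_{r\ge t}\|\Delta_tM_{t,r}\|$. By Lemma \ref{noise}, $\E R_0\le\E M^*\sum_t\E\|\Delta_t\|<\infty$. Hence $R_k\to0$ a.s. By \eqref{duhamel},
\begin{equation}\label{close}
\sup_{r\ge k}\|W_r-W_kM_{k,r}\|\le R_k .
\end{equation}

We check \eqref{hyp} for $\nu=W_{T/4}$ and $w=W$. The first condition follows from \eqref{close}. For the second, fix $k$ and let $w^{(k)}=\lim_r\|W_kM_{k,r}\|$. With $t=\theta T$, Proposition \ref{TV} gives $\|\one_B(W_kM_{k,t}-w^{(k)}p_tY_t)\|\to0$ a.s. By \eqref{close},
\[
|w^{(k)}-W|\le R_k,\qquad\|\nu_t-W_kM_{k,t}\|\le R_{T/4}+R_k .
\]
Using \eqref{Ybdd} and letting $k\to\infty$, we get the second condition.

Proposition \ref{upgrade} thus applies, and it remains to compare $W_n$ with $\nu_n$. Since $Y_tM_{t,n}=Y_n$, formula \eqref{duhamel} gives, for $T\le n<4T$ and every $x$,
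\[
T^{d/2}\frac{|W_n(x)-\nu_n(x)|}{Y_n(x)}\le2^d\sum_{t>T/4}t^{d/2}\max_y\frac{|\Delta_t(y)|}{Y_t(y)} .
\]
By Lemma \ref{noise} this tends to $0$ a.s. As $p_n(x)\ge cT^{-d/2}$ on $\DD_n(A)$, the theorem follows.
\end{proof}

\subsection{Proofs of Proposition \ref{sharp} and Corollary \ref{cor}}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\xi_{n,x}\ge2$ be integers such that $\P(\ln\xi_{0,0}>t)$ is of exact order $t^{-1-d/2}$. A particle at $(n,x)$ has $\xi_{n,x}$ children with probability $2/\xi_{n,x}$, and none otherwise. Then $m_{n,x}=2$, $\Pi_n(x)=2^n$, and the moment conditions hold. The proof that $\E R_0<\infty$ used only $\E\widehat N\ln^+\widehat N<\infty$. By \eqref{close}, $\sup_n\|W_n\|\le1+R_0$, so $\E W=1$.

Since $\sum_nn^{d/2}\P(\xi_{0,0}>4^n)=\infty$, there are a.s.\ infinitely many $n$ for which some $x_n\in\DD_n(1)$ has $\xi_{n,x_n}>4^n$. Fix such an environment and consider only these $n$. The quenched probability that some particle at $(n,x_n)$ has children is at most $2^{n+1}4^{-n}$. So a.s.\ this happens only finitely often.

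Let $z_n$ be a neighbour of $x_n$. Given generation $n$, the mean number of particles sent to $z_n$ by its $2d-1$ other neighbours $y$ is $d^{-1}\sum_yZ_n(y)$. By Markov's inequality and the conditional Borel--Cantelli lemma, a.s.\ for infinitely many $n$,
\[
Z_{n+1}(z_n)\le\Big(1+\frac1{4d}\Big)\frac1d\sum_yZ_n(y).
\]
If \eqref{eqth2} holds with $A=2$, this gives $W\le(1+\frac1{4d})(1-\frac1{2d})W$, that is, $W=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $y\in\LL_k$, \eqref{lclt} gives $p_{n-k}(x-y)/p_n(x)\to1$ uniformly on $\DD_n(A)$. By Theorem \ref{th1} in the shifted environment,
\[
\frac{M_{k,n}(y,x)}{p_n(x)Y_n^{(n-k)}(x)}\longrightarrow\lim_r\|M_{k,r}(y,\cdot)\|>0
\]
uniformly on $\DD_n(A)$. The denominator does not depend on $y$, so it cancels in the conditional law of $(X_0,\dots,X_k)$. This proves (a). Likewise, Theorem \ref{th2} applied to the descendants of $u$ gives
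\[
\frac{Z_n^u(x)}{m^np_n(x)Y_n^{(n-k)}(x)}\longrightarrow W^u
\]
uniformly on $\DD_n(A)$. Dividing by the sum over $u\in\T_k$ proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S. Asmussen and N. Kaplan, Branching random walks I, II, \emph{Stochastic Process. Appl.} 4 (1976).

\bibitem{BH} M. T. Barlow and B. M. Hambly, Parabolic Harnack inequality and local limit theorem for percolation clusters, \emph{Electron. J. Probab.} 14 (2009).

\bibitem{Biggins} J. D. Biggins, The central limit theorem for the supercritical branching random walk, and related results, \emph{Stochastic Process. Appl.} 34 (1990).

\bibitem{BGK} M. Birkner, J. Geiger and G. Kersting, Branching processes in random environment: a view on critical and subcritical cases, in \emph{Interacting Stochastic Systems}, Springer, 2005.

\bibitem{CH} P. Carmona and Y. Hu, On the partition function of a directed polymer in a Gaussian random environment, \emph{Probab. Theory Related Fields} 124 (2002).

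\bibitem{Chen} X. Chen, Exact convergence rates for the distribution of particles in branching random walks, \emph{Ann. Appl. Probab.} 11 (2001).

\bibitem{Comets} F. Comets, \emph{Directed Polymers in Random Environments}, Lecture Notes in Math. 2175, Springer, 2017.

\bibitem{CSY} F. Comets, T. Shiga and N. Yoshida, Directed polymers in a random environment: path localization and strong disorder, \emph{Bernoulli} 9 (2003).

\bibitem{CY} F. Comets and N. Yoshida, Directed polymers in random environment are diffusive at weak disorder, \emph{Ann. Probab.} 34 (2006).

\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino} 3 (1957).

\bibitem{GL} Z. Gao and Q. Liu, Exact convergence rates in central limit theorems for a branching random walk with a random environment in time, \emph{Stochastic Process. Appl.} 126 (2016); arXiv:1507.00099.

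\bibitem{Harris} T. E. Harris, \emph{The Theory of Branching Processes}, Springer, 1963.

\bibitem{HNY} H. Heil, M. Nakashima and N. Yoshida, Branching random walks in random environment are diffusive in the regular growth phase, \emph{Electron. J. Probab.} 16 (2011).

\bibitem{HY} Y. Hu and N. Yoshida, Localization for branching random walks in random environment, \emph{Stochastic Process. Appl.} 119 (2009).

\bibitem{JunkChar} S. Junk, New characterization of the weak disorder phase of directed polymers in bounded random environments, \emph{Comm. Math. Phys.} 389 (2022).

\bibitem{JunkStab} S. Junk, Stability of weak disorder phase for directed polymer with applications to limit theorems, arXiv:2105.04082.

\bibitem{JunkLLT} S. Junk, Local limit theorem for directed polymers beyond the $L^2$-phase, arXiv:2307.05097.

\bibitem{JLtail} S. Junk and H. Lacoin, The tail distribution of the partition function for directed polymers in the weak disorder phase, arXiv preprint, 2024.

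\bibitem{JLcrit} S. Junk and H. Lacoin, Coincidence of critical points for directed polymers for general environments and random walks, arXiv:2502.04113.

\bibitem{JLLLT} S. Junk and H. Lacoin, Local limit theorem for directed polymers in a random environment in the full weak disorder regime, arXiv:2611.02998.

\bibitem{Lacoin} H. Lacoin, A short proof of diffusivity for the directed polymers in the weak disorder phase, arXiv:2410.07068.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{Nakashima} M. Nakashima, Almost sure central limit theorem for branching random walks in random environment, \emph{Ann. Appl. Probab.} 21 (2011).

\bibitem{Sinai} Ya. G. Sinai, A remark concerning random walks with random potentials, \emph{Fund. Math.} 147 (1995).

\bibitem{Vargas} V. Vargas, A local limit theorem for directed polymers in random media: the continuous and the discrete case, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).

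\bibitem{Yoshida} N. Yoshida, Central limit theorem for branching random walks in random environment, \emph{Ann. Appl. Probab.} 18 (2008).

\end{thebibliography}

\end{document}
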